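\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title[Canonical pre-models in the unit ball]{A short construction of canonical pre-models in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arosio and Guerini that a holomorphic self-map of $\B^q$ has a canonical pre-model at each of its boundary repelling fixed points. Near such a point, the map preserves a Koranyi region along orbits with bounded step. This follows from one application of the triangle inequality for $|1-\langle z,w\rangle|^{1/2}$, and it yields both the existence and the uniqueness up to finite distance of backward orbits. The pre-model is then constructed directly, using only classical facts about the ball.
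\end{abstract}

\maketitle

\section{Introduction}

Near a boundary repelling fixed point, the backward dynamics of a holomorphic map $f\colon\B^q\to\B^q$ is governed by a hyperbolic automorphism of a ball of possibly smaller dimension. The purpose of this note is to prove this by elementary means.

Let us first fix the terminology. The Kobayashi distance $k_\B$ of a ball is normalized by $k_\B(0,z)=\log\frac{1+\|z\|}{1-\|z\|}$. By the Schwarz--Pick lemma, holomorphic maps between balls do not increase it. The {\sl Koranyi regions} with vertex $\zeta\in\partial\B^q$ are the sets
$$K(\zeta,M):=\{z\in\B^q\colon |1-\langle z,\zeta\rangle|<M(1-\|z\|)\},\qquad M>1,$$
and a {\sl $K$-limit} at $\zeta$ is a common limit along all these regions. We call $\zeta$ a {\sl boundary repelling fixed point} of $f$ if $K\hbox{-}\lim_{z\to\zeta}f(z)=\zeta$ and the {\sl dilation} $\lambda$, given by
\begin{equation}\label{dilation}
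\log\lambda:=\liminf_{z\to\zeta}\big(k_\B(0,z)-k_\B(0,f(z))\big),
\end{equation}
satisfies $1<\lambda<\infty$.

We use the following standard facts about automorphisms (see \cite[Chapter 2.2]{Ab}). They act transitively on the ball and extend continuously to its closure. If an automorphism $\tau$ has no fixed point in the ball, then $\tau^{-n}(0)$ converges to a boundary fixed point of $\tau$. Such a $\tau$ is either {\sl parabolic}, with a single fixed point, of dilation $1$, or {\sl hyperbolic}, with two fixed points, exactly one of which is repelling.

A {\sl backward orbit} is a sequence $x=(x_n)_{n\ge0}$ in $\B^q$ with $f(x_{n+1})=x_n$. For two backward orbits the sequence $k_\B(x_n,y_n)$ is non-decreasing. In particular the {\sl step} $\sigma(x):=\lim_n k_\B(x_n,x_{n+1})$ exists, and if it is finite we say that $x$ has {\sl bounded step}. The {\sl stable subset} $\mathcal S(\zeta)$ consists of the initial points $x_0$ of the backward orbits with bounded step that converge to $\zeta$.

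A {\sl pre-model} $(\Lambda,h,\varphi)$ consists of a (connected) complex manifold $\Lambda$, a holomorphic map $h\colon\Lambda\to\B^q$ and an automorphism $\varphi$ of $\Lambda$ such that $f\circ h=h\circ\varphi$. It is {\sl associated} with $\zeta$ if $h(\varphi^{-n}(p))\to\zeta$ for all $p\in\Lambda$. A {\sl morphism} $(\Lambda,h,\varphi)\to(\Lambda',h',\varphi')$ is a holomorphic map $\eta\colon\Lambda\to\Lambda'$ with $h'\circ\eta=h$ and $\eta\circ\varphi=\varphi'\circ\eta$.

In the disc, pre-models at repelling points go back to Poggi-Corradini \cite{PoCo}. Ostapyuk \cite{Os} found one-dimensional pre-models in $\B^q$ when the repelling point is isolated, and Arosio \cite{Ar1,Ar2} attached a canonical pre-model to any backward orbit with bounded step. The general result is due to Arosio and Guerini \cite[Theorem 1]{ArGu}.

\begin{theorem}\label{main}
Suppose that $\zeta$ is a boundary repelling fixed point, with dilation $\lambda$, of a holomorphic map $f\colon\B^q\to\B^q$. Then for some $1\le k\le q$ there is a pre-model $(\B^k,\ell,\tau)$ associated with $\zeta$ with the following properties:
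\begin{enumerate}
\item the automorphism $\tau$ of $\B^k$ is hyperbolic, and its repelling point $R$ has dilation $\lambda$;
\item $\ell(\B^k)=\mathcal S(\zeta)$;
\item every pre-model associated with $\zeta$ admits a unique morphism to $(\B^k,\ell,\tau)$;
\item $\ell$ has $K$-limit $\zeta$ at $R$.
\end{enumerate}
\end{theorem}

As in \cite{ArGu}, we first establish two statements about backward orbits. The hypotheses on $f$, $\zeta$ and $\lambda$ are those of Theorem \ref{main} throughout.

\begin{theorem}\label{existence}
Some backward orbit converges to $\zeta$ and has step $\log\lambda$.
\end{theorem}

\begin{proposition}\label{uniqueness}
If two backward orbits $(x_n)$ and $(y_n)$ have bounded step and converge to $\zeta$, then $\sup_n k_\B(x_n,y_n)<\infty$.
\end{proposition}

Theorem \ref{existence} is proved by the scheme of \cite{PoCo}: iterate points closer and closer to $\zeta$, stop the orbits, and pass to a limit. The difficulty is to keep the stopping points in a compact set. In \cite{ArGu} the orbits are stopped on leaving a horosphere. The Denjoy--Wolff theorem and the theory of limit manifolds show that they do leave, and compactness comes from a rescaling argument by contradiction. The later proofs, which cover more general spaces, also stop at horospheres. They obtain compactness by rescaling \cite{AAG} or from Gromov's four-point condition \cite{AFGK}.

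Here we return to stopping the orbits when they leave a small neighbourhood of $\zeta$, and observe that until then they cannot leave a fixed Koranyi region (Lemma \ref{trap}). Compactness is then immediate. Neither the forward dynamics of $f$ away from $\zeta$ nor its other fixed points play any role. The same lemma replaces the Koranyi estimates of \cite{Os} in the proof of Proposition \ref{uniqueness}. Finally, we prove Theorem \ref{main} directly instead of deducing it from \cite{Ar2}. Besides the facts above and Montel's theorem, we rely only on Julia's lemma and on Rudin's description of fixed point sets in the ball.

Several ideas are borrowed. Lemma \ref{trap} is a one-step form of the geometric series that Ostapyuk sums along a given backward orbit in \cite[Theorem 1.8]{Os} (see also \cite[Lemma 3]{ArGu}), written in the shape of Caristi's condition \cite{Ca}. Our point is that it also applies to finite forward orbits, before any backward orbit is known. Section \ref{secuniq} shortens the comparison of indices in \cite[Section 3]{ArGu}. Section \ref{secmain} condenses the construction of \cite{Ar2}, from which we take the rescaled iterates and the identification of a class of backward orbits with a retract of the ball.

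\section{Proof of Theorem \ref{existence}}

For $z,w$ in the closed ball put
$$d(z,w):=|1-\langle z,w\rangle|^{1/2},\qquad s(z):=(1-\|z\|^2)^{1/2}.$$
In this notation the usual formula for the Kobayashi distance is
\begin{equation}\label{cosh}
\cosh\frac{k_\B(z,w)}2=\frac{d(z,w)^2}{s(z)s(w)}.
\end{equation}
The function $d$ satisfies the triangle inequality on the closed ball \cite[Proposition 5.1.2]{Ru}. We recall why. Let $a=(a_1,a')$, $c=(c_1,c')$ and, after a rotation, $b=(r,0)$ with $0\le r\le1$. Then $|r-\bar c_1|\le d(b,c)^2$ and $\|a'\|^2\le2(1-|a_1|)\le 2d(a,b)^2$, and likewise $\|c'\|^2\le2d(b,c)^2$. Hence
$$d(a,c)^2\le|1-ra_1|+|r-\bar c_1|+\|a'\|\|c'\|\le\big(d(a,b)+d(b,c)\big)^2.$$

Since $\frac12\|z-\zeta\|^2\le d(z,\zeta)^2\le\|z-\zeta\|$, we have $z\to\zeta$ if and only if $d(z,\zeta)\to0$. Together with \eqref{cosh} and the triangle inequality this gives
\begin{equation}\label{samelimit}
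z_n\to\zeta\ \hbox{ and }\ \sup_n k_\B(z_n,w_n)<\infty\quad\Longrightarrow\quad w_n\to\zeta.
\end{equation}
Note also that a subset of $\B^q$ lies in some Koranyi region with vertex $\zeta$ exactly when $d(\cdot,\zeta)/s$ is bounded on it.

Because $k_\B(0,z)=2\log\frac{1+\|z\|}{s(z)}$, the definition \eqref{dilation} is equivalent to
\begin{equation}\label{ratio}
\liminf_{z\to\zeta}\frac{s(f(z))}{s(z)}=\sqrt\lambda.
\end{equation}
(If this ratio is bounded along a sequence $z\to\zeta$, then $\|f(z)\|\to1$ along it.) Julia's lemma \cite[Theorem 2.2.21]{Ab} states that
\begin{equation}\label{julia}
\frac{d(f(z),\zeta)^2}{s(f(z))}\le\sqrt\lambda\,\frac{d(z,\zeta)^2}{s(z)},\qquad z\in\B^q.
\end{equation}
We need it only for the following known estimate.

\begin{lemma}\label{radial}
$\limsup_{r\to1^-}k_\B(r\zeta,f(r\zeta))\le\log\lambda$.
\end{lemma}

\begin{proof}
Let $p=r\zeta$ with $0\le r<1$. Then $d(p,\zeta)^2=1-r=s(p)^2/(1+r)$, and $d(p,f(p))^2\le 1-r+d(f(p),\zeta)^2$. By \eqref{cosh} and \eqref{julia},
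$$\cosh\frac{k_\B(p,f(p))}2\le\frac1{1+r}\left(\frac{s(p)}{s(f(p))}+\sqrt\lambda\right).$$
By \eqref{ratio}, the upper limit of the right-hand side as $r\to1$ is at most $\frac12(\lambda^{-1/2}+\lambda^{1/2})=\cosh\frac{\log\lambda}2$.
\end{proof}

Since $\lambda>1$, by \eqref{ratio} we can fix $0<\theta<1$ and $\varepsilon>0$ such that
\begin{equation}\label{expand}
s(z)\le\theta\,s(f(z))\qquad\hbox{for all }z\in U:=\{z\in\B^q\colon d(z,\zeta)<\varepsilon\}.
\end{equation}
The next lemma is the heart of the matter.

\begin{lemma}\label{trap}
Given $0\le S<\infty$, set
$$C:=\frac{\sqrt{\cosh(S/2)}}{1-\theta}>1,\qquad \psi(z):=d(z,\zeta)-C\,s(z).$$
If $z\in U$ and $k_\B(z,f(z))\le S$, then $\psi(f(z))\le\psi(z)$.
\end{lemma}

\begin{proof}
By the triangle inequality, \eqref{cosh} and \eqref{expand},
\begin{align*}
d(f(z),\zeta)-d(z,\zeta)&\le d(z,f(z))\le\sqrt{\cosh(S/2)\,s(z)\,s(f(z))}\\
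&\le C(1-\theta)\,s(f(z))\le C\big(s(f(z))-s(z)\big).\qedhere
\end{align*}
\end{proof}

We can now prove Theorem \ref{existence}. Let $p_j:=(1-1/j)\zeta$ for $j\geq1$. By Lemma \ref{radial} the number $S:=\sup_jk_\B(p_j,f(p_j))$ is finite, and it bounds the distance between consecutive points of the forward orbit of each $p_j$. Let $C$ and $\psi$ be as in Lemma \ref{trap}. Since $d(p_j,\zeta)\le s(p_j)$, we have $\psi(p_j)\le0$.

By \eqref{expand}, and because $0<s\le1$, no forward orbit stays in $U$ forever. Let $N_j\ge0$ be the least integer with $f^{N_j}(p_j)\notin U$, and number the orbit backwards from there:
$$y_{j,n}:=f^{N_j-n}(p_j),\qquad 0\le n\le N_j.$$
Lemma \ref{trap} gives $\psi(y_{j,n})\le0$, and \eqref{expand} gives $s(y_{j,n})\le\theta^n$. Thus
\begin{equation}\label{decay}
d(y_{j,n},\zeta)\le C\,s(y_{j,n})\le C\theta^n,\qquad 0\le n\le N_j.
\end{equation}
As $y_{j,0}\notin U$, the case $n=0$ shows that all the points $y_{j,0}$ lie in the compact set $\{s\ge\varepsilon/C\}\subset\B^q$.

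Now $k_\B(y_{j,0},y_{j,n})\le nS$. Taking $n=N_j$ and recalling that $p_j\to\zeta$, we see that $N_j\to\infty$. Taking $n$ fixed, we see that $(y_{j,n})_j$ is relatively compact in $\B^q$. So along a diagonal subsequence $y_{j,n}\to y_n\in\B^q$ for every $n$. The sequence $(y_n)$ is a backward orbit, and it converges to $\zeta$ by \eqref{decay}. Finally, by Lemma \ref{radial},
$$k_\B(0,y_{n+1})-k_\B(0,y_n)\le k_\B(y_n,y_{n+1})\le\limsup_{j\to\infty}k_\B(p_j,f(p_j))\le\log\lambda,$$
and by \eqref{dilation} the lower limit of the left-hand side is at least $\log\lambda$. Hence the step is $\log\lambda$, which proves Theorem \ref{existence}. We have also obtained
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{k_\B(0,y_n)}n=\log\lambda.
\end{equation}

\section{Proof of Proposition \ref{uniqueness}}\label{secuniq}

\begin{lemma}\label{shadow}
Let $x=(x_n)$ be a backward orbit with bounded step that converges to $\zeta$. Then $x$ lies in a Koranyi region with vertex $\zeta$. Conversely, for each Koranyi region $K$ with vertex $\zeta$ there is $D>0$ such that every $z\in K$ satisfies $k_\B(z,x_m)\le D$ for some $m\ge0$.
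\end{lemma}

\begin{proof}
Apply Lemma \ref{trap} with $S=\sigma(x)$. The sequence $\psi(x_n)$ is eventually non-decreasing and tends to $0$, so it is eventually non-positive. This proves the first claim.

Choose $A$ such that $d(\cdot,\zeta)\le As$ on $K$ and on the orbit. By \eqref{cosh},
$$s(x_n)^2\le2(1-\|x_n\|)\le 2d(x_n,x_{n+1})^2\le2\cosh(S/2)\,s(x_n)s(x_{n+1}).$$
So there is $B\ge1/s(x_0)$ with $s(x_n)\le Bs(x_{n+1})$ for all $n$. Given $z\in K$, let $m$ be the least index with $s(x_m)\le s(z)$. Then $s(z)\le Bs(x_m)$, and $d(z,x_m)\le d(z,\zeta)+d(x_m,\zeta)\le2As(z)$. By \eqref{cosh} we get $\cosh(k_\B(z,x_m)/2)\le4A^2B$.
\end{proof}

Let $x=(x_n)$ and $y=(y_n)$ be as in Proposition \ref{uniqueness}. Applying the first part of Lemma \ref{shadow} to $x$ and the second to $y$, we find $D$ and, for each $n$, an index $m=m(n)$ with $k_\B(x_n,y_m)\le D$. Applying $f^{\min(n,m)}$ to both points gives
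$$k_\B(x_0,y_{m-n})\le D\ \hbox{ if }m\ge n,\qquad k_\B(x_{n-m},y_0)\le D\ \hbox{ if }m\le n.$$
Both orbits tend to the boundary, so $|m-n|\le N$ for some $N$ independent of $n$. Therefore $k_\B(x_n,y_n)\le D+N\sigma(y)$ for all $n$, as required.

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $X$ be the set of backward orbits with bounded step that converge to $\zeta$, and let $y=(y_n)\in X$ be the orbit constructed above. By Proposition \ref{uniqueness} and \eqref{samelimit}, a backward orbit $x$ belongs to $X$ if and only if $k_\B(x_n,y_n)$ is bounded. We shall identify $X$ with a ball, and $\tau$ will be the shift.

Choose automorphisms $\gamma_n$ of $\B^q$ with $\gamma_n(0)=y_n$. For $n\ge m$ the map $f^{n-m}\circ\gamma_n$ sends $0$ to $y_m$. By Montel's theorem and a diagonal argument, there is an infinite set $J\subset\mathbb N$ such that the locally uniform limits
$$\ell_m:=\lim_{J\ni n\to\infty}f^{n-m}\circ\gamma_n,\qquad m\ge0,$$
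exist. They are holomorphic self-maps of $\B^q$, with $\ell_m(0)=y_m$ and $f\circ\ell_{m+1}=\ell_m$. Since $k_\B(\ell_m(z),y_m)\le k_\B(z,0)$, we obtain a map
$$L\colon\B^q\to X,\qquad L(z):=(\ell_m(z))_{m\ge0}.$$
The maps $\gamma_n^{-1}\circ\ell_n$ fix $0$. After shrinking $J$, they converge along $J$ to a holomorphic map $\rho\colon\B^q\to\B^q$ with $\rho(0)=0$. Let $Z$ be the fixed point set of $\rho$.

\begin{lemma}\label{bijection}
The restriction $L|_Z\colon Z\to X$ is a bijection, with inverse
$$P(x):=\lim_{J\ni n\to\infty}\gamma_n^{-1}(x_n).$$
\end{lemma}

\begin{proof}
Let $x\in X$. Since $k_\B(0,\gamma_n^{-1}(x_n))=k_\B(y_n,x_n)$ is bounded, the points $\gamma_n^{-1}(x_n)$ converge to some $z\in\B^q$ along a subsequence of $J$. Passing to the limit along it in
$$x_m=(f^{n-m}\circ\gamma_n)\big(\gamma_n^{-1}(x_n)\big),$$
we get $x=L(z)$. But then $\gamma_n^{-1}(x_n)=\gamma_n^{-1}(\ell_n(z))\to\rho(z)$ along all of $J$. So $P(x)$ exists, $P(x)=\rho(z)=z\in Z$, and $L(P(x))=x$. Conversely, $P(L(z))=\rho(z)=z$ for every $z\in Z$.
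\end{proof}

A holomorphic self-map of $\B^q$ that fixes $0$ has the same fixed points in $\B^q$ as its differential at $0$ \cite[Theorem 8.2.2]{Ru}. Thus $Z$ is the unit ball of a linear subspace, and we identify it with $\B^k$ by a linear isometry. By \eqref{cosh} this preserves $k_\B$. The set $X$ contains the distinct orbits $(y_n)$ and $(y_{n+1})$, so $k\ge1$. From now on $L$ stands for $L|_Z$.

Pointwise limits of uniformly bounded holomorphic maps are holomorphic, so the formula for $P$ has the following consequence:
\begin{itemize}
\item[$(*)$] if $H=(h_n)_{n\geq0}\colon\Lambda\to X$ and each $h_n\colon\Lambda\to\B^q$ is holomorphic, then $P\circ H\colon\Lambda\to\B^k$ is holomorphic.
\end{itemize}
The shift $T(x):=(f(x_0),x_0,x_1,\dots)$ is a bijection of $X$, with inverse $x\mapsto(x_1,x_2,\dots)$. Define
$$\tau:=P\circ T\circ L,\qquad \ell:=\ell_0|_Z.$$
By $(*)$, both $\tau$ and $\tau^{-1}=P\circ T^{-1}\circ L$ are holomorphic. From $L\circ\tau=T\circ L$ we read off $\ell\circ\tau=f\circ\ell$ and $\ell\circ\tau^{-n}=\ell_n|_Z$. Hence $(\B^k,\ell,\tau)$ is a pre-model associated with $\zeta$. It remains to check the four properties.

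\smallskip
(1) Put $u_n:=\tau^{-n}(0)$, so that $\ell(u_n)=y_n$. Since $0=P(y)$ and $\tau(0)=P(T(y))$, the formula for $P$ gives $k_\B(0,\tau(0))=\sigma(y)=\log\lambda$. Therefore
$$k_\B(y_0,y_n)\le k_\B(0,u_n)\le n\log\lambda,$$
and \eqref{rate} yields $k_\B(0,u_n)/n\to\log\lambda>0$. In particular $\tau$ has no fixed point in $\B^k$, so $u_n$ converges to a fixed point $R\in\partial\B^k$. Let $\mu$ be the dilation of $\tau$ at $R$. By \eqref{cosh} and the equality $k_\B(\tau(z),0)=k_\B(z,u_1)$, we have
$$\frac{s(\tau(z))}{s(z)}=\frac{s(u_1)}{d(z,u_1)^2},$$
which is continuous up to the boundary. So the lower limit defining $\mu$ is a limit, and $k_\B(0,u_{n+1})-k_\B(0,u_n)\to\log\mu$. Averaging over $n$ gives $\mu=\lambda>1$. Hence $\tau$ is hyperbolic and $R$ is its repelling point.

\smallskip
(2) Since $L$ is onto, $\ell(\B^k)=\{x_0\colon x\in X\}=\mathcal S(\zeta)$.

\smallskip
(3) Let $(\Lambda,h,\varphi)$ be associated with $\zeta$. For $p\in\Lambda$, the backward orbit $H(p):=(h(\varphi^{-n}(p)))_{n\geq0}$ converges to $\zeta$. Its step is at most the Kobayashi pseudodistance from $p$ to $\varphi^{-1}(p)$ in $\Lambda$, which is finite. So $H$ maps $\Lambda$ to $X$, and $\eta:=P\circ H$ is holomorphic by $(*)$. The identities $L\circ\eta=H$ and $H\circ\varphi=T\circ H$ give $\ell\circ\eta=h$ and $\eta\circ\varphi=\tau\circ\eta$. Any morphism $\eta'$ satisfies $\ell_n\circ\eta'=h\circ\varphi^{-n}$ for all $n$, that is $L\circ\eta'=H$, and so $\eta'=\eta$.

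\smallskip
(4) Let $z_j\to R$ within a Koranyi region. By (1), Lemma \ref{shadow} applies to the map $\tau$, the point $R$ and the backward orbit $(u_n)$. It provides $D$ and indices $m_j$ with $k_\B(z_j,u_{m_j})\le D$, and necessarily $m_j\to\infty$. Then $k_\B(\ell(z_j),y_{m_j})\le D$, so $\ell(z_j)\to\zeta$ by \eqref{samelimit}. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Ab} M. Abate, {\sl Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende (1989).

\bibitem{AAG} A. Altavilla, L. Arosio, L. Guerini, {\sl Canonical models on strongly convex domains via the squeezing function}, J. Geom. Anal. {\bf 31} (2021); arXiv:2002.05399.

\bibitem{Ar1} L. Arosio, {\sl The stable subset of a univalent self-map}, Math. Z. {\bf 281} (2015), no. 3-4, 1089--1110.

\bibitem{Ar2} L. Arosio, {\sl Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. {\bf 27} (2017), no. 2, 1178--1210.

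\bibitem{AFGK} L. Arosio, M. Fiacchi, L. Guerini, A. Karlsson, {\sl Backward dynamics of non-expanding maps in Gromov hyperbolic metric spaces}, Adv. Math. {\bf 439} (2024), 109484.

\bibitem{ArGu} L. Arosio, L. Guerini, {\sl Backward orbits in the unit ball}, Proc. Amer. Math. Soc. {\bf 147} (2019), no. 9, 3947--3954. Statements are numbered as in arXiv:1807.11767.

\bibitem{Ca} J. Caristi, {\sl Fixed point theorems for mappings satisfying inwardness conditions}, Trans. Amer. Math. Soc. {\bf 215} (1976), 241--251.

\bibitem{Os} O. Ostapyuk, {\sl Backward iteration in the unit ball}, Illinois J. Math. {\bf 55} (2011), no. 4, 1569--1602.

\bibitem{PoCo} P. Poggi-Corradini, {\sl Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. {\bf 25} (2000), no. 2, 487--499.

\bibitem{Ru} W. Rudin, {\sl Function theory in the unit ball of $\C^n$}, Grundlehren Math. Wiss. {\bf 241}, Springer, New York (1980).

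\end{thebibliography}

\end{document}
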